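\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pro}{(\mathbf P_{\rho})}
\newcommand{\Gl}{(\mathbf G_{\lambda})}

\begin{document}
\title[Mean field equations on annuli and discs]{Classification and non-degeneracy of the solutions of singular mean field equations on annuli and discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all solutions of the Dirichlet problem for $-\Delta u=\lambda|x|^{2\alpha}e^u$ on any planar annulus and on the disc, for every $\lambda>0$ and every admissible $\alpha$, integer or not. No symmetry, mass bound or blow up is assumed. The non-radial solutions are explicit, and we determine their exact number. Each of them is non-degenerate modulo rotations, with Morse index $2m-1$ if it has $m$ peaks. On the annulus the proof rests on two Darboux transformations produced by the boundary conditions, which force the Schwarzian derivative of a solution to be a Lam\'e potential.
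\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the mean field equation
\begin{equation*}
-\Delta u=\rho\,\frac{|x|^{2\alpha}e^{u}}{\int_\Omega|x|^{2\alpha}e^{u}}\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega.
\tag*{$\Pro$}
\end{equation*}
Here either $\Omega$ is the annulus $\{e^{-L}<|x|<1\}$ and $\alpha\in\R$, or $\Omega$ is the unit disc and $\alpha>-1$. In the second case the weight represents a singular source at the origin, and we put $L=\infty$. Solutions are understood to be continuous on $\overline\Omega$. As $\rho>0$ varies they are the same as those of the Gel'fand problem
\begin{equation*}
-\Delta u=\lambda|x|^{2\alpha}e^{u}\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\tag*{$\Gl$}
\end{equation*}
with $\lambda>0$. We call $\rho=\lambda\int_\Omega|x|^{2\alpha}e^u$ the mass of $u$.

Equations of this kind describe spherical metrics with conical points, self-dual vortices \cite{bt} and the equilibria of two-dimensional turbulence \cite{clmp}. On general domains their solutions can be counted in two regimes. One is the range of small masses \cite{suz,bl1,bl2}. The other is near blow up, where local uniqueness and non-degeneracy were proved by Bartolucci, Jevnikar, Lee and Yang \cite{bjly1,bjly2} and extended by Bartolucci, Yang and Zhang \cite{byz1,byz2}, for sources of non-integer strength. In between, the set of solutions was unknown even on the two domains above, where symmetry breaking occurs and moving planes do not give radial symmetry.

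Our aim is to describe this set completely.

\begin{definition}
A solution is $m$-modal, $m\ge1$, if after a rotation it is even and $2\pi/m$-periodic in the polar angle $\theta$, and strictly decreasing in $\theta\in(0,\pi/m)$ on each circle centered at $0$ and contained in $\Omega$.
\end{definition}

For the annulus the starting point is the following result of S.S. Lin.

\medskip
\noindent\textbf{Theorem A} (\cite{sslin})\textbf{.} \emph{Let $\Omega$ be an annulus and $\alpha=0$. There is a decreasing sequence $\lambda_0>\lambda_1>\cdots\to0$ such that $\Gl$ has two radial solutions for $\lambda<\lambda_0$, one for $\lambda=\lambda_0$ and none for $\lambda>\lambda_0$. Non-radial solutions bifurcate from the upper radial branch at each $\lambda_m$, $m\ge1$.}
\medskip

The continuation of these branches was studied in \cite{dan}, and annuli with a small hole in \cite{kan}. Non-radial solutions were also obtained by variational methods \cite{ns} and by gluing bubbles \cite{dkm,egp}. As far as we know, it has remained open whether the branches turn, whether they undergo secondary bifurcations, and whether other solutions exist. For the disc, Chen, Li, Li and Wei \cite{cllw} recently classified the blow up solutions and proved their non-degeneracy. We prove the following.

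\begin{theorem}\label{th1}
Let $\Omega$ be any annulus and $\alpha\in\R$. There is a sequence $\lambda_0>\lambda_1>\cdots\to0$ with the following properties.
\begin{enumerate}
\item $\Gl$ has two radial solutions for $\lambda<\lambda_0$, one for $\lambda=\lambda_0$ and none for $\lambda>\lambda_0$.
\item Every non-radial solution is $m$-modal for some $m\ge1$, and is given by the Weierstrass functions as in \eqref{formula}.
\item An $m$-modal solution $u_{m,\lambda}$ exists if and only if $\lambda<\lambda_m$. It is unique up to rotations.
\item The curve $\lambda\mapsto u_{m,\lambda}$ is analytic and meets the upper radial branch as $\lambda\uparrow\lambda_m$. Its mass is always larger than $8\pi m$, and equals $8\pi m+O(\lambda)$ as $\lambda\to0$.
\end{enumerate}
In particular, for $\lambda_{k+1}\le\lambda<\lambda_k$ there are exactly $k+2$ solutions up to rotations.
\end{theorem}

\begin{theorem}\label{th2}
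Let $\Omega$ be the unit disc and $\kappa=1+\alpha>0$. Then $\Gl$ has no solution for $\lambda>2\kappa^2$. For $\lambda\le2\kappa^2$ put $n=\sqrt{\kappa^2-\lambda/2}$. Up to rotations, the solutions are the radial ones, with masses $4\pi(\kappa\pm n)$, and one $m$-modal solution for each integer $1\le m<n$. The latter has mass $4\pi(\kappa+2m-n)$ and, with $x\in\C$, is given by
\begin{equation}\label{disc}
e^{-u/2}=\frac{(1-r\beta^2)\,|r-\beta x^m|^2+(r-\beta^2)\,|x|^{2\kappa}|1-r\beta x^m|^2}{r(1+r)(1-\beta^2)\,|1-\beta x^m|^2},
\end{equation}
where $r=\frac{\kappa-m}{\kappa+m}$ and $\beta=\big(\frac{n-m}{n+m}\big)^{1/2}$.

Consequently $\Pro$ has one radial solution if $\rho<8\pi(1+\alpha)$, one circle of solutions for each integer $m\ge1$ with $8\pi m<\rho<4\pi(1+\alpha+m)$, and no other solution.
\end{theorem}

\begin{theorem}\label{th3}
Let $u$ be an $m$-modal solution on an annulus or on the disc. Then the kernel of $-\Delta-\lambda|x|^{2\alpha}e^u$ in $H_0^1(\Omega)$ is spanned by $\partial_\theta u$, and the Morse index of $u$ is $2m-1$. On the disc, the kernel of the linearization of $\Pro$ is also spanned by $\partial_\theta u$.
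\end{theorem}

Thus on these domains the local results of \cite{bjly2,cllw} are replaced by global ones, and integer sources play no special role.

\begin{remark}
On the annulus, Theorem \ref{th1} lists all solutions of $\Pro$ and shows that the non-radial ones have fewer than $\rho/8\pi$ peaks. We do not prove that the mass is monotone along $u_{m,\lambda}$, so the exact count there is at fixed $\lambda$ and not at fixed $\rho$. All proofs use the rotational symmetry of $\Omega$ and of the weight.
\end{remark}

To prove Theorem \ref{th1} we attach to a solution its Schwarzian $Q$, a periodic holomorphic function on a strip, and study $\psi''+(Q+E)\psi=0$ for all $E\in\C$. On each boundary line the Dirichlet condition factorizes this equation and so gives a Darboux transformation. The product of the two transformations is an entire $2\times2$ matrix function of $E$. A positivity argument (Lemma \ref{angle}) shows that this matrix is scalar at so many points that, by Jensen's formula, only a polynomial of degree one is left undetermined. This says that $Q$ is a Lam\'e potential. The count is then reduced to the monotonicity of a period.

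Several ideas are borrowed. The use of two commuting matrices depending on a spectral parameter comes from Hitchin's work on harmonic tori \cite{hit}. Lemma \ref{angle} was suggested by the self-adjointness of the Lax operator of the Benjamin--Ono equation, see \cite{gk}. On the disc the problem reduces to the travelling waves of that equation, classified by Amick and Toland \cite{at}, whose argument we adapt. The nodal argument for Theorem \ref{th3} is in the spirit of C.S. Lin \cite{cslin}. Chen and Zhang \cite{cz} recently counted the solutions of a singular Liouville equation on rectangular tori through the Lam\'e equation. There that equation is present from the start, while here its appearance is the main point.

Section \ref{s2} contains preliminary facts. In Section \ref{s3} we show that $Q$ is a Lam\'e potential, and in Section \ref{s4} we derive the explicit formula. In Section \ref{s5} we study the period and prove Theorem \ref{th1}. Sections \ref{s6} and \ref{s7} contain the proofs of Theorems \ref{th2} and \ref{th3}.

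\section{Preliminary facts about the Schwarzian and the radial solutions}\label{s2}
Let $\kappa=1+\alpha$, $x=e^{iw}$, $w=\theta+iy$ and $U=u-2\kappa y+\log(\lambda/8)$. For $L<\infty$, problem $\Gl$ becomes
\begin{equation}\label{strip}
\Delta U+8e^U=0\ \mbox{ for }0<y<L,\qquad e^{U/2}=c_j\ \mbox{ for }y=y_j,\quad j=0,1,
\end{equation}
where $y_0=0$, $y_1=L$, $c_0^2=\lambda/8$ and $c_1=c_0e^{-\kappa L}$. For the disc only the condition at $y=0$ is present. We shall study solutions of \eqref{strip} with an arbitrary period in $\theta$, and call them radial if they do not depend on $\theta$. They are smooth up to the boundary. Set
$$
V=e^{-U/2},\qquad Q=-\frac{V_{ww}}{V}=\frac12U_{ww}-\frac14U_w^2 .
$$

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] $Q$ is holomorphic and $V=|\psi_1|^2+|\psi_2|^2$, where $\psi_1,\psi_2$ solve $\psi''+Q\psi=0$ and $\psi_1\psi_2'-\psi_1'\psi_2=1$. Conversely, any such $V$ gives a solution of $\Delta U+8e^U=0$.
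\item[(ii)] If $V=1/c$ on a horizontal line and $p=U_y/4$, then on this line
\begin{equation}\label{miura}
Q=p^2-ip'+c^2,\qquad \psi_1'-ip\psi_1=-c\,\overline{\psi_2},\qquad \psi_2'-ip\psi_2=c\,\overline{\psi_1}.
\end{equation}
\item[(iii)] If $U$ is constant on a horizontal line and $Q$ is constant, then $U$ is radial. Two solutions which are constant on the same horizontal line and have the same non-constant $Q$ coincide.
\end{itemize}
\end{lemma}

\begin{proof}
(i) is Liouville's theorem. The equation reads $VV_{w\bar w}-|V_w|^2=1$ and gives $Q_{\bar w}=0$. Then $V_{ww}=-QV$ and its conjugate show that $V$ is a Hermitian form of determinant one in a normalized basis of solutions. In particular $V$ is determined by $Q$ and by the values of $V,V_w$ at one point.

(ii) On the line we have $U_w=-2ip$, $U_{\theta\theta}=0$ and $U_{yy}=-8c^2$, which gives the first identity. The other two follow from $ip=V_w/V$ and (i).

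(iii) If $Q$ is constant, so is $p$, and translations in $\theta$ preserve $(Q,c,p)$. In the second case $p-\tilde p$ and $p^2-\tilde p^2$ are constant by \eqref{miura}, while $p$ is not. Hence $p=\tilde p$ and $c=\tilde c$.
\end{proof}

For a radial solution, let $\nu_1<\nu_2$ be the first two Dirichlet eigenvalues of $-\partial_y^2-8e^U$ on $(0,L)$.

\begin{lemma}\label{radial}
Let $L<\infty$. There is $\lambda_0$ as in Theorem \ref{th1}(1). Every radial solution has $\nu_2>0$. A radial solution with $\nu_1<0$ exists if and only if $\lambda<\lambda_0$, and it is unique. We call it the upper solution and write $\nu_1=-n(\lambda)^2$. Then $n$ is a decreasing bijection of $(0,\lambda_0)$ onto $(0,\infty)$.
\end{lemma}

\begin{proof}
The radial solutions are $V=k^{-1}\cosh\xi$ with $\xi=2k(y-y_*)$ and $k>0$. The endpoint values of $\xi$ must satisfy $\xi_1-\xi_0=2kL$ and $\cosh\xi_1=e^{\kappa L}\cosh\xi_0$. This system is uniquely solvable exactly for $k>|\kappa|/2$, and $\lambda(k)=8k^2/\cosh^2\xi_0$ tends to $0$ at both ends of this range.

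The operator equals $4k^2(-\partial_\xi^2-2\cosh^{-2}\xi)$ and annihilates $\tanh\xi$. By Sturm's theorem $\nu_2>0$, and $\nu_1\le0$ forces $\xi_0<0<\xi_1$. In that case, differentiating the system in $k$ gives $\xi_0'<0<\xi_1'$. So $\nu_1$ vanishes for at most one $k$, and once it is non-positive it decreases strictly to $-\infty$.

Finally, $\partial_kU$ solves the linearized equation and equals $\lambda'/\lambda$ at both ends. Hence $\lambda'(k)=0$ implies $\nu_1=0$. Thus $\lambda(k)$ has exactly one critical point, its maximum $\lambda_0$, and $\nu_1<0$ exactly beyond it.
\end{proof}

We define $\lambda_m$ by $n(\lambda_m)=m$ for $m\geq1$.

\section{Reduction to the Lam\'e equation}\label{s3}
In this section $L<\infty$ and $U$ is a non-radial solution of \eqref{strip} with period $T$. We write $p_j=U_y(\cdot,y_j)/4$.

\begin{proposition}\label{lame}
There is a cubic $P(E)=(E-e_1)(E-e_2)(E-e_3)$ with real coefficients such that
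$$
Q=2\mu-(e_1+e_2+e_3),\qquad (\mu')^2=-4P(\mu).
$$
\end{proposition}

For $E\in\C$ let $\mathcal S_E$ be the two-dimensional space of solutions of
\begin{equation}\label{hill}
\psi''+(Q+E)\psi=0
\end{equation}
in the closed strip. The translation $M\psi=\psi(\cdot+T)$ acts on $\mathcal S_E$ with determinant one. By \eqref{miura}, on the line $y=y_j$ equation \eqref{hill} reads
$$
(\partial_\theta+ip_j)(\partial_\theta-ip_j)\psi=-(E+c_j^2)\psi .
$$
Thus on this line
\begin{equation}\label{darboux}
\chi=\psi'-ip_j\psi\qquad\mbox{satisfies}\qquad \chi'=-ip_j\chi-(E+c_j^2)\psi,
\end{equation}
and $\overline\chi$ solves \eqref{hill} with $\overline E$ in place of $E$. Let $J_j\psi\in\mathcal S_{\overline E}$ be the solution which equals $\overline\chi$ on the line $y=y_j$. The map $J_j$ is antilinear and commutes with $M$. By \eqref{darboux}, $J_j^2=-(E+c_j^2)$, and the Wronskian of $J_j\psi,J_j\tilde\psi$ is the conjugate of $E+c_j^2$ times that of $\psi,\tilde\psi$.

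Therefore $R(E)=J_1J_0$ is a linear map of $\mathcal S_E$ which commutes with $M$. Its matrix, in terms of Cauchy data at any point, is entire in $E$. Moreover
\begin{equation}\label{R0}
\det R(E)=(E+c_0^2)(E+c_1^2),\qquad R(0)=-c_0c_1\,\mathrm{Id},
\end{equation}
where the second identity follows from \eqref{miura}.

\begin{lemma}\label{angle}
There are distinct negative numbers $E_2,E_3,\dots$, with
$$
\sqrt{|E_l|}=\frac{l\pi}{2L}+O(l^{-1}),
$$
such that $R(E_l)$ is scalar. Moreover $\tr R$ is real on $\R$, and $R(E)$ is not scalar for all $E$.
\end{lemma}

\begin{proof}
For real $E<-c_0^2$ the map $M$ commutes with the antilinear isomorphism $J_0$. So $\tr M$ is real there, and hence on all of $\R$.

Let $E=-\eta^2$ with $\eta$ large. On each horizontal line the contraction principle gives a periodic solution $g=\eta+O(1/\eta)$ of $g'+g^2=\eta^2-Q$. Hence $M$ has an eigenvector $\psi$ with
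\begin{equation}\label{wkb}
\psi'/\psi=\eta+O(1/\eta)\quad\mbox{uniformly in the strip},
\end{equation}
and $\tr M>2$. Let $(-\infty,e)$ be the maximal half line on which $\tr M>2$. For $E=-c_j^2$ the solution $\exp(i\int p_j)$ has a multiplier of modulus one. Thus $e\le-c_j^2$ for $j=0,1$.

For $E<e$ let $M\psi=e^{\ell T}\psi$, where $\ell=\ell(E)>0$. Note that $\ell\to0$ as $E\uparrow e$. Since the eigenvalue is real and simple, $J_j\psi$ is a multiple of $\psi$. As $J_j^2=-(E+c_j^2)$, this means that
\begin{equation}\label{phase}
\psi'-ip_j\psi=d_je^{i\vartheta_j}\overline\psi\quad\mbox{on }y=y_j,\qquad d_j=\sqrt{-E-c_j^2}>0,
\end{equation}
for some constants $\vartheta_j\in\R$. The angle $\Theta=\vartheta_1-\vartheta_0$ does not depend on the normalization of $\psi$, and is continuous in $E$ modulo $2\pi$. We have $R\psi=d_0d_1e^{-i\Theta}\psi$. By \eqref{R0}, $R$ acts on the other eigenline of $M$ as $d_0d_1e^{i\Theta}$. So $\tr R=2d_0d_1\cos\Theta$ is real, and $R$ is scalar exactly when $\Theta\in\pi\mathbb Z$.

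By \eqref{wkb} and \eqref{phase}, $\vartheta_j=2\arg\psi(iy_j)+O(1/\eta)$ modulo $2\pi$. Hence we can choose a continuous determination of $\Theta$ on $(-\infty,e)$ such that
\begin{equation}\label{asym}
\Theta=2L\eta+O(1/\eta),\qquad \ell=\eta+O(1/\eta)\qquad\mbox{as }\eta\to+\infty .
\end{equation}

We claim that
\begin{equation}\label{key}
|\Theta-2L\ell|<\pi\quad\mbox{on }(-\infty,e).
\end{equation}
The function $\psi^2e^{-2\ell w}$ is holomorphic and periodic, so its integral $H$ over a horizontal period does not depend on $y$. By \eqref{phase}, $\partial_\theta|\psi|^2=2d_j\re(e^{-i\vartheta_j}\psi^2)$ on the line $y=y_j$. We multiply by $e^{-2\ell\theta}$ and integrate by parts over a period, to get
$$
d_j\re\big(e^{i(2\ell y_j-\vartheta_j)}H\big)=\ell\int_0^T|\psi(\theta+iy_j)|^2e^{-2\ell\theta}d\theta>0,\qquad j=0,1.
$$
Two numbers with positive real part cannot have a negative quotient. Thus $\Theta-2L\ell$ is never an odd multiple of $\pi$. It tends to $0$ as $E\to-\infty$, and \eqref{key} follows.

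In particular $\limsup_{E\uparrow e}\Theta\le\pi$. So for each $l\ge2$ there is $E_l<e$ with $\Theta(E_l)=l\pi$, and \eqref{asym} gives the asymptotics.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lame}]
Let $\psi_w\in\mathcal S_E$ be the solution with $\psi_w(w)=0$ and $\psi_w'(w)=1$, and set $h(E,w)=(R\psi_w)(w)$. If $f_1,f_2$ is a basis of $\mathcal S_E$ with Wronskian one, then
$$
h=f_1\,Rf_2-f_2\,Rf_1
$$
is a quadratic form in $f_1,f_2$. It vanishes identically in $w$ if and only if $R(E)$ is scalar, and its discriminant is $(\tr R)^2-4\det R$. Hence, with primes denoting derivatives in $w$,
\begin{align}
&h'''+4(Q+E)h'+2Q'h=0,\label{third}\\
&(h')^2-2hh''-4(Q+E)h^2=(\tr R)^2-4\det R.\label{first}
\end{align}

Write $E=k^2$, $|k|\ge1$, and measure Cauchy data by $|\psi|+|\psi'|/|k|$. Solving \eqref{hill}, for $E$ or $\overline E$, along a vertical segment of length $d$ multiplies this norm by at most $Ce^{d|\re k|}$. The map \eqref{darboux} multiplies it by at most $C|k|$. To compute $h$ we go vertically from $w$ to $y=0$, then to $y=L$, and then back to $w$. The total length is $2L$ and the initial norm is $1/|k|$. Therefore
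\begin{equation}\label{growth}
|h(k^2,w)|\le C|k|e^{2L|\re k|}.
\end{equation}

Fix $w$ with $h(\cdot,w)\not\equiv0$ and apply Jensen's formula to $k\mapsto h(k^2,w)$ on the circle $|k|=\pi X/2L$, with $X\to+\infty$. By \eqref{growth}, the integrated counting function of the zeros is at most $2X+\log X+O(1)$. By Lemma \ref{angle} and Stirling's formula, the zeros $k=\pm i\sqrt{|E_l|}$, $l\ge2$, contribute $2X-3\log X+O(1)$. The zero $E=0$ given by \eqref{R0} contributes $2\log X+O(1)$, and so does any further zero in $E$. Hence there is at most one further zero, counting multiplicity. Since $h(\cdot,w)$ has order at most $1/2$, Hadamard's theorem gives
$$
h(E,w)=\Pi(E)\big(h_1(w)E+h_0(w)\big),\qquad \Pi(E)=E\prod_{l\ge2}(1-E/E_l),
$$
where $h_0,h_1$ are holomorphic and not both zero.

We insert this into \eqref{third} and compare powers of $E$. First, $h_1$ is constant. If $h_1=0$, then $h_0$ is constant and $Q'=0$, contrary to Lemma \ref{basic}(iii). So $h=h_1\Pi(E)(E-\mu(w))$ with $Q'=2\mu'$. Now \eqref{first} shows that
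$$
(\mu')^2+2(E-\mu)\mu''-4(Q+E)(E-\mu)^2=-4P(E),
$$
where $P$ is a monic cubic independent of $w$. The polynomial $h_1^2P$ is real, because $\Pi$, $\tr R$ and $\det R$ are real on $\R$. Being monic, $P$ is real too. The coefficient of $E^2$ and the choice $E=\mu(w)$ give the two identities.
\end{proof}

\section{The explicit form of the non-radial solutions}\label{s4}
We use the standard properties of the Weierstrass functions $\wp,\zeta,\sigma$, see \cite[Chapters XX and XXIII]{ww}. Given $P$, let $q=-(e_1+e_2+e_3)/3$, and let $\wp$ be the Weierstrass function such that
$$
F=\wp-q\qquad\mbox{satisfies}\qquad (F')^2=4P(F).
$$
When $e_3<e_2<e_1<0$, the lattice of $\wp$ is generated by $b$ and $i\omega$, where
\begin{equation}\label{periods}
b=\int_{e_3}^{e_2}\frac{dE}{\sqrt{P(E)}},\qquad \omega=\int_{e_2}^{e_1}\frac{dE}{\sqrt{-P(E)}} .
\end{equation}
In that case $F$ has one zero $a$ in $(0,b/2)$, and it is negative on $(a,b-a)$ with minimum $F(b/2)=e_1$. On the line $\im\tau=\omega/2$ it takes values in $[e_3,e_2]$. For $s,t\in(0,b)$ and a function $f(E)$ we set
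$$
I(f)=\int_0^bf\big(F(\tau+i\omega/2)\big)\,d\tau-\int_s^tf(F(\tau))\,d\tau .
$$
Let $\mathcal C$ be the set of all $(e_1,e_2,e_3,s,t)$ with $e_3<e_2<e_1<0$ and $s,t\in(0,b)$ such that
\begin{equation}\label{system}
F(t)=-c_0^2,\qquad F(s)=-c_1^2,\qquad I(1)=b+s-t=2L,\qquad I(1/E)=0 .
\end{equation}
The first integral in $I(1/E)$ is negative, and $F<0$ between $s$ and $t$. Therefore $s<t$ on $\mathcal C$. Finally, put
$$
\psi_\pm(z)=e^{\mp\zeta(a)z}\frac{\sigma(z\pm a)}{\sigma(z)},\qquad \Gamma(\tau)=e^{2\zeta(a)\tau}\frac{\sigma(\tau-a)}{\sigma(\tau+a)} .
$$

\begin{proposition}\label{explicit}
The non-radial periodic solutions of \eqref{strip}, modulo translations in $\theta$, are in one-to-one correspondence with the points of $\mathcal C$ through
\begin{equation}\label{formula}
e^{-U/2}=\frac{A|\psi_+(z)|^2+A^{-1}|\psi_-(z)|^2}{\sigma(a)^2|\wp'(a)|},\qquad z=\frac t2+y-i\theta,\qquad A=\sqrt{\Gamma(t)} .
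\end{equation}
This solution is even in $\theta$, has minimal period $\omega$, and satisfies $U_\theta<0$ in $(0,\omega/2)\times(0,L)$.
\end{proposition}

\begin{proof}
Let $U$ be a non-radial periodic solution. By Proposition \ref{lame}, $Q=2\wp(z)+q$ with $z=-i(w-w_0)$. Here $\wp$ has real invariants and is possibly degenerate. Since $\wp$ has an imaginary period, there are three cases:
\begin{itemize}
\item[(a)] the lattice is generated by $b$ and $i\omega$, with $b,\omega>0$;
\item[(b)] the lattice is generated by $b$ and $(b+i\omega)/2$;
\item[(c)] the lattice degenerates to $i\omega\mathbb Z$, and we put $b=\infty$.
\end{itemize}
In case (c) we may assume, by reflecting the strip, that the poles of $Q$ lie below it. In all cases we take for $w_0$ a pole closest to the strip from below. After a translation in $\theta$ we have $z=t_0/2+y-i\theta$ with $t_0>0$. The boundary lines are $\re z=t_j/2$, where $t_1=t_0+2L$. As $Q$ has no pole in the closed strip,
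\begin{equation}\label{polefree}
t_1<2b\ \mbox{ in case (a)},\qquad t_1<b\ \mbox{ in cases (b) and (c)}.
\end{equation}

On the line $\re z=t_j/2$ we have $\bar z=t_j-z$, so \eqref{miura} gives
$$
p_j'=i\big(\wp(z)-\wp(t_j-z)\big),\qquad p_j^2+c_j^2=\wp(z)+\wp(t_j-z)+q .
$$
Since $p_j$ is not constant, $t_j$ is not a period. The first equation says that $p_j$ differs by a constant from $\zeta(z)+\zeta(t_j-z)-\zeta(t_j)$. By the addition theorem, the square of this function is $\wp(z)+\wp(t_j-z)+\wp(t_j)$. The second equation then forces the constant to vanish, and
\begin{equation}\label{pj}
p_j=\zeta(z)+\zeta(t_j-z)-\zeta(t_j),\qquad c_j^2=-F(t_j).
\end{equation}
In particular $F$ takes negative values on $\R$, so it has a simple zero $a\in(0,b/2)$.

The functions $\psi_\pm$ solve Lam\'e's equation $\psi_{zz}=(2\wp(z)+\wp(a))\psi$, which is $\psi_{ww}+Q\psi=0$. Their Wronskian has modulus $\sigma(a)^2|\wp'(a)|$. By Lemma \ref{basic}(i), for every $A>0$ the right hand side $V_A$ of \eqref{formula} defines a solution with Schwarzian $Q$.

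Write $z=\tau/2-i\theta$ and use twice the identity
$$
\sigma(u+v)\sigma(u-v)=\sigma(u)^2\sigma(v)^2(\wp(v)-\wp(u)).
$$
We obtain
$$
|\psi_\pm(z)|^2=e^{\mp\zeta(a)\tau}\left[\frac{\sigma(\tau/2\pm a)^2}{\sigma(\tau/2)^2}\pm\frac{\sigma(a)\,\sigma(\tau\pm a)}{\sigma(\tau/2)^4\big(\wp(i\theta)-\wp(\tau/2)\big)}\right].
$$
Thus $V_A$ is the sum of a function of $\tau$ and a positive multiple, depending only on $\tau$, of
\begin{equation}\label{thetapart}
\frac{A^2e^{-\zeta(a)\tau}\sigma(\tau+a)-e^{\zeta(a)\tau}\sigma(\tau-a)}{\wp(i\theta)-\wp(\tau/2)} .
\end{equation}
So $V_A$ is constant on the line $\re z=\tau/2$ if and only if $\Gamma(\tau)=A^2$. On $\R$ the function $\Gamma$ has the sign of $-F$, and $\Gamma'/\Gamma=\wp'(a)/F$.

Choose $A^2=\Gamma(t_0)>0$. Then $V=V_A$ by Lemma \ref{basic}(iii), and hence $\Gamma(t_1)=\Gamma(t_0)$. Since $\Gamma$ is strictly monotone on each interval where $F<0$, the points $t_0$ and $t_1$ lie in different such intervals. By \eqref{polefree} we are in case (a), and $t=t_0$, $s=t_1-b$ belong to $(a,b-a)$. The quotient $\Gamma(\tau+b)/\Gamma(\tau)$ is constant. Computing it on the line $\im\tau=\omega/2$, we find
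$$
\Gamma(b+s)/\Gamma(t)=\exp\big(\wp'(a)\,I(1/E)\big).
$$
Hence \eqref{system} holds. The point of $\mathcal C$ is determined by $Q$, and thus by $U$.

Conversely, for a point of $\mathcal C$ formula \eqref{formula} defines a smooth solution in the closed strip. It is constant on both boundary lines by the computation above, and its boundary values are the required ones by \eqref{pj}.

Finally, $\Gamma$ takes the value $A^2$ only once in each of $(a,b-a)$ and $(b+a,2b-a)$, and it is not positive in between. So the numerator in \eqref{thetapart} does not vanish for $t<\tau<b+s$. It is negative there, as one sees at $\tau=b$. Since $\wp(i\theta)$ is even, $\omega$-periodic and has positive derivative on $(0,\omega/2)$, the last assertion follows.
\end{proof}

\section{Monotonicity of the period}\label{s5}
Reflecting the strip only multiplies $\lambda$ by a constant, so from now on we assume $c_0\ge c_1$. Since $s<t$ and $F(s)\ge F(t)$, we then have $s<b/2$ on $\mathcal C$. Let
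$$
\gamma=\frac1\omega\int_{e_2}^{e_1}\frac{E\,dE}{\sqrt{-P(E)}}\in(e_2,e_1)
$$
be the mean value of $F$ over an imaginary period.

\begin{lemma}\label{mono}
$\mathcal C$ is a smooth curve, possibly empty. It has a continuous tangent field along which $\dot e_3<0<\dot e_2$ and $\dot\omega<0$. The equations \eqref{system}, together with $\omega=\mathrm{const}$, have a non-zero Jacobian with respect to $(e_1,e_2,e_3,s,t)$.
\end{lemma}

\begin{proof}
The first two equations in \eqref{system} are independent. In the region $s<\min\{t,b/2\}$ they define a three-dimensional manifold $\mathcal N$. Local coordinates on $\mathcal N$ are $(e_1,e_2,e_3)$ where $t\ne b/2$, and $(\epsilon,e_2,e_3)$ near $t=b/2$, with $\epsilon=t-b/2$.

Let first $t\neq b/2$. Then $I(f)$ is an integral of $f(E)\,dE/(2\sqrt{P(E)})$ along contours which can be moved off the branch points, and whose endpoints $-c_j^2$ are fixed. Hence $\partial_{e_i}I(f)=\frac12I\big(f/(E-e_i)\big)$, where the paths are indented around the poles. The function $1/(F-e_i)$ has no residues, so
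$$
K_i:=I\Big(\frac1{E-e_i}\Big)=\int_t^{b+s}\frac{d\tau}{F(\tau)-e_i}.
$$
The last expression shows that $K_2,K_3>0$, and that $K_1>K_2$ if $t>b/2$. If $t<b/2$, the definition of $I$ shows that $K_1<0$.

Near $t=b/2$ we have $e_1=-c_0^2-P'(e_1)\epsilon^2+O(\epsilon^4)$ and $K_1=1/(P'(e_1)\epsilon)+O(1)$. Thus $K_1de_1=-2d\epsilon+O(\epsilon)$. It follows that the forms $K_ide_i$ extend continuously to a coframe on $\mathcal N$. At the points of $\mathcal C$,
$$
dI(1)=\frac12\sum_iK_i\,de_i,\qquad dI(1/E)=\frac12\sum_i\frac{K_i\,de_i}{e_i}.
$$
These two forms are independent. Since $\sum1/P'(e_i)=\sum e_i/P'(e_i)=0$, their common kernel is spanned by the vector defined by
$$
K_i\dot e_i=e_i/P'(e_i),\qquad i=1,2,3.
$$
Hence $\dot e_3<0<\dot e_2$, and $\dot e_1\ge0$ if $t\le b/2$.

In the same way, $\partial_{e_i}\omega$ is $\omega/2$ times the mean of $1/(F-e_i)$ over an imaginary period. Translation by a half period turns this function into $(F-e_i)/P'(e_i)$. Therefore
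$$
\dot\omega=-\frac\omega2\sum_ia_i\dot e_i,\qquad a_i=\frac{e_i-\gamma}{P'(e_i)},\qquad a_3<0<a_1,a_2 .
$$
If $t\le b/2$, it follows at once that $\dot\omega<0$. If $t>b/2$, then $|e_2|>|e_1|$ and $K_1>K_2>0$ give
$$
\frac{a_2\dot e_2}{|a_1\dot e_1|}=\frac{\gamma-e_2}{e_1-\gamma}\cdot\frac{|e_2|K_1}{|e_1|K_2}\cdot\frac{P'(e_1)^2}{P'(e_2)^2}>\frac{\gamma-e_2}{e_1-\gamma}\Big(\frac{e_1-e_3}{e_2-e_3}\Big)^2 .
$$
The density $(-P)^{-1/2}$ on $(e_2,e_1)$ is a symmetric one multiplied by $(E-e_3)^{-1/2}$. Hence
$$
\frac{\gamma-e_2}{e_1-\gamma}\ge\Big(\frac{e_2-e_3}{e_1-e_3}\Big)^{1/2}.
$$
So the quotient above exceeds $1$, and again $\dot\omega<0$.
\end{proof}

We shall also use the identity $2L=I(1-e_2/E)$ on $\mathcal C$, that is,
\begin{equation}\label{positive}
2L=\int_{e_3}^{e_2}\frac{(e_2-E)\,dE}{|E|\sqrt{P(E)}}+\int_s^t\frac{F-e_2}{|F|}\,d\tau .
\end{equation}
Both terms on the right are positive.

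\begin{lemma}\label{arc}
If $\lambda\ge\lambda_0$, then $\mathcal C$ is empty. If $\lambda<\lambda_0$, then $\omega$ is a homeomorphism of $\mathcal C$ onto $(\omega_0,\infty)$, where $\omega_0=2\pi/n(\lambda)$. The corresponding solutions converge to the upper radial solution as $\omega\downarrow\omega_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{mono}, each component of $\mathcal C$ is an open arc along which $\omega$, $e_2$ and $e_3$ are strictly monotone. In the direction of increasing $\omega$ the interval $[e_3,e_2]$ shrinks. In the other direction $e_2$ increases. As $e_2<e_1\le-c_0^2$, the numbers $e_1,e_2$ are bounded along the arc.

So is $e_3$. Indeed, if $e_3\to-\infty$, the first term in \eqref{positive} is at most $\int_{e_3}^{e_2}|E|^{-1}(E-e_3)^{-1/2}dE\to0$. The second is at most
$$
\int_{e_1}^{-c_1^2}\frac{(E-e_2)\,dE}{|E|\sqrt{P(E)}}=O(|e_3|^{-1/2}),
$$
which is a contradiction.

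An end of the arc has no accumulation point in $\mathcal C$. Hence at each end one of two things happens. Either $e_2-e_3\to0$, and then $\omega\to\infty$ by \eqref{periods}. Or $e_1-e_2\to0$ with $e_2-e_3$ bounded below, and then $\omega$ has a finite positive limit $\bar\omega$.

Consider an end of the second type. The strip $t/2\le\re z\le(b+s)/2$ has width $L$ and contains the line $\re z=b/2$, on which $F\in[e_2,e_1]$. By the equation $F''=2P'(F)$, the function $Q$ converges to a constant uniformly in the strip. By \eqref{miura} and Lemma \ref{basic}, $U$ converges smoothly along subsequences to a radial solution. The functions $-U_\theta/\|U_\theta\|_\infty$ converge to a positive solution of the linearized equation in $(0,\bar\omega/2)\times(0,L)$ with zero boundary values. Therefore $\nu_1=-(2\pi/\bar\omega)^2$. By Lemma \ref{radial}, $\lambda<\lambda_0$, the limit is the upper solution, and $\bar\omega=\omega_0$. Since $\omega$ is strictly monotone, there is exactly one end of each type, and each component is mapped onto $(\omega_0,\infty)$.

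Now let $\lambda<\lambda_0$ and consider even solutions, with the period $\omega$ as a parameter. At the upper solution and $\omega=\omega_0$ the kernel of the linearization is spanned by $\cos(2\pi\theta/\omega_0)Y_1(y)$, where $Y_1>0$ is the first eigenfunction. The corresponding eigenvalue $\nu_1+(2\pi/\omega)^2$ has non-zero derivative in $\omega$. By the Crandall--Rabinowitz theorem \cite{cr}, the nearby non-radial solutions form a single curve, parametrized by their component $\delta$ along the kernel. Changing the sign of $\delta$ amounts to a translation by half a period.

Thus $\mathcal C$ is not empty. Moreover, the solutions on any component of $\mathcal C$ include all those with $\delta>0$ small. So there is only one component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Part (1) is contained in Lemma \ref{radial}. By Proposition \ref{explicit}, a non-radial solution of $\Gl$ corresponds to a point of $\mathcal C$ with $\omega=2\pi/m$, and it is $m$-modal. By Lemma \ref{arc} such a point exists if and only if $\lambda<\lambda_0$ and $m<n(\lambda)$, and it is unique. This proves (2) and (3).

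Analyticity in $\lambda$ follows from Lemma \ref{mono} and the implicit function theorem. The period $\omega(\delta,\lambda)$ on the local bifurcating curve is continuous in $(\delta,\lambda)$. We have $\omega(\delta,\lambda_m)>2\pi/m$ for small $\delta>0$, and $\omega(0,\lambda)<2\pi/m$ for $\lambda<\lambda_m$. Hence $u_{m,\lambda}$ lies on this curve, with $\delta\to0$, as $\lambda\uparrow\lambda_m$.

The mass is $\rho=8\pi(\bar p_0-\bar p_1)$, where bars denote mean values. By \eqref{pj}, $\bar p_j=C-(\gamma+q)t_j-\zeta(t_j)$ with $C$ independent of $j$. Legendre's relation reads $2\zeta(b/2)+(\gamma+q)b=2\pi/\omega=m$. Therefore
$$
\rho=8\pi m+8\pi\int_s^t(F-\gamma)\,d\tau>8\pi m .
$$
By \eqref{positive}, we also have $\rho-8\pi m\le16\pi L\max_{[s,t]}|F|$. If $t\le b/2$, this maximum is $c_0^2=\lambda/8$.

If $t>b/2$, the maximum is $|e_1|$, and $s\le b-t$. Then
$$
2L\le2(b-t)\le\int_{-c_0^2}^\infty(E-e_1)^{-3/2}dE,
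$$
so that $|e_1|\le c_0^2+L^{-2}$. By \eqref{periods}, $2L<b\le\pi(e_1-e_2)^{-1/2}$ and $\omega\le\pi(e_2-e_3)^{-1/2}$. Hence $e_3$ is bounded as $\lambda\to0$. Finally, the part of \eqref{positive} over $(b/2,t)$ gives
$$
2L\ge\frac{1}{2\sqrt{|e_3|}}\log\frac{|e_1|}{c_0^2}.
$$
Thus $|e_1|=O(\lambda)$, and (4) is proved.
\end{proof}

\section{The proof of Theorem \ref{th2}}\label{s6}
Here $L=\infty$, and $u$ has a limit as $y\to\infty$. By elliptic estimates its derivatives in $w$ tend to zero, so $Q\to\kappa^2/4$. Let $p=U_y(\cdot,0)/4$. Let $\Phi_0$ be the bounded periodic holomorphic function on $y>0$ with real part $p$ on $y=0$ and with real limit at infinity. By \eqref{miura}, $Q+i\Phi_0'$ is real on $y=0$, and hence
\begin{equation}\label{bo}
Q=\frac{\kappa^2}4-i\Phi_0',\qquad -\partial_y\re\Phi_0=p^2-\Big(\frac{\kappa^2}4-\frac\lambda8\Big)\quad\mbox{on }y=0 .
\end{equation}
Averaging gives $\lambda\le2\kappa^2$ and shows that the mean of $p^2$ is $n^2/4$. The mass is $\rho=8\pi\bar p+4\pi\kappa$. If $p$ is constant, then $p=\pm n/2$ and $U$ is radial. Both values are attained by $V=(2/\kappa)\cosh(\kappa(y-y_*))$.

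Suppose that $p$ is not constant, so that $n>0$. Equation \eqref{bo} is the periodic Benjamin--Ono travelling wave equation, and we argue as in \cite{at}. Put $\Phi=\Phi_0+n/2=v+i\tilde v$. Then
$$
v_y=(n-v)v\quad\mbox{on }y=0 .
$$
At a minimum point of $v$, Hopf's lemma gives $v_y>0$, so $v>0$ everywhere. The function $f=v_\theta+v\tilde v=\re(\Phi'-\frac i2\Phi^2)$ is bounded and harmonic. By the Cauchy--Riemann equations, $f_y=(n-v)f$ on $y=0$.

Regard $f$ and $v$ as functions on the disc. Then $f/v$ solves $\operatorname{div}(v^2\nabla(f/v))=0$ with zero Neumann data, so it is constant. As $f$ vanishes at the center, $f\equiv0$. Hence $\Phi'=\frac i2(\Phi^2-m^2)$, where $m=\Phi(i\infty)>0$, and
$$
\Phi=m\,\frac{1+X}{1-X},\qquad X=\beta e^{imw},\qquad 0<|\beta|<1 .
$$
By periodicity $m$ is an integer, and after a rotation $\beta>0$. Averaging the boundary condition gives $n=m(1+\beta^2)/(1-\beta^2)$. So $m<n$, and $\beta$ is as in the statement. Moreover
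$$
Q=\frac{\kappa^2}4+\frac{2m^2X}{(1-X)^2},\qquad \bar p=m-\frac n2 .
$$
By Lemma \ref{basic}(iii) there is at most one such solution for each $m$, and its mass is $4\pi(\kappa+2m-n)$.

Conversely, let $1\le m<n$, so that $0<\beta^2<r<1$. The functions
$$
e^{i\kappa w/2}\,\frac{1-rX}{1-X},\qquad e^{-i\kappa w/2}\,\frac{r-X}{1-X}
$$
solve $\psi''+Q\psi=0$, and their Wronskian has modulus $\kappa r$. A direct computation gives
$$
\frac{\kappa^2(1-r\beta^2)(r-\beta^2)}{(1+r)^2(1-\beta^2)^2}=\frac{\kappa^2-n^2}{4}=\frac\lambda8 .
$$
So \eqref{disc} solves the equation by Lemma \ref{basic}(i). Its right hand side is positive and continuous on $\overline\Omega$, and equals $1$ for $|x|=1$.

For fixed $|x|\in(0,1)$, this right hand side is a M\"obius function of $\re X$. Its derivative has the sign of
$$
|x|^{2\kappa}\,\frac{r-\beta^2}{1-r\beta^2}-\frac{r-|X|^2}{1-r|X|^2},
$$
which is negative because $|X|<\beta$. Thus $u$ is $m$-modal.

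As $n$ runs over $(m,\kappa)$, the mass runs monotonically over $(8\pi m,4\pi(\kappa+m))$. The radial masses cover $(0,8\pi\kappa)$ once. This gives the statement about $\Pro$. \qed

\section{The proof of Theorem \ref{th3}}\label{s7}
We call a solution of $\Delta Z+8e^UZ=0$ a Jacobi field. Let $U$ be given by \eqref{formula}, with any period $\omega$, or by \eqref{disc}, with $\omega=2\pi/m$. In the half cell $D=(0,\omega/2)\times(0,L)$, let $\Lambda_1<\Lambda_2\le\cdots$ be the eigenvalues of
$$
-\Delta\phi=8\Lambda e^U\phi,
$$
with Dirichlet conditions on the horizontal sides and Neumann conditions on the vertical ones. If $L=\infty$ we regard $D$ as a sector of the disc.

\medskip
\noindent\textbf{Step 1.} We show that $\Lambda_2\neq1$. Otherwise, by Courant's theorem, there is an eigenfunction $\phi$ with eigenvalue $1$ and exactly two nodal domains in $D$. By unique continuation, $\phi_y$ does not vanish identically on a horizontal side.

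Let $L<\infty$. For any even $\omega$-periodic Jacobi field $Z$, Green's formula gives
$$
\int_0^{\omega/2}Z\phi_y(\theta,0)\,d\theta=\int_0^{\omega/2}Z\phi_y(\theta,L)\,d\theta .
$$
By Lemma \ref{mono}, $U$ belongs to a smooth family of even solutions with the same period, parametrized by $(c_0,c_1,L)$. On the bottom and top sides, the fields $\partial_{c_0}U$, $\partial_{c_1}U$ and $\partial_LU$ have the boundary values $(2/c_0,0)$, $(0,2/c_1)$ and $(0,-U_y)$. Using them and $Z=U_y$, we find that $\phi_y$ is orthogonal to $1$ and to $U_y$ on each horizontal side. In particular $\phi$ takes both signs arbitrarily close to the top side.

Let $L=\infty$. Then $\phi$ is continuous at the center of the disc, and its gradient in $w$ decays exponentially. The bounded Jacobi fields $\partial_\lambda U$ and $U_y$ show that $\phi_y$ is orthogonal to $1$ and to $U_y$ on the bottom side. The field $\partial_\kappa U=-2y+O(1)$ vanishes on $y=0$, and Green's formula with this field shows that $\phi$ vanishes at the center. By Harnack's inequality, $\phi$ takes both signs arbitrarily close to the center.

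In both cases, Hopf's lemma applied to $U_\theta$ shows that $U_y$ is strictly monotone on the bottom side. Hence $\phi_y$ changes sign at least twice there, say with signs $+,-,+$ at three points. Join the first and the third point by an arc in the nodal domain $\{\phi>0\}$. This arc separates the second point from the top side, or from the center. So $\{\phi<0\}$ is disconnected, a contradiction.

\medskip
\noindent\textbf{Step 2.} We show that $\Lambda_2>1$. By Step 1 and continuity along $\mathcal C$, or along the curve \eqref{disc}, it suffices to do so near the bifurcation point. The bifurcation parameter is $\omega$ if $L<\infty$, and $\lambda$ if $L=\infty$. In the second case the upper radial solution is the one with $U_y(0)=2n$. It is non-degenerate with index one among radial functions, since the bounded field $U_y$ has one zero, which is interior. Also $\nu_1=-n^2$, with positive eigenfunction $(n-U_y/2)e^{-ny}$.

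In both cases, at the bifurcation point the eigenvalue $1$ is simple and equals $\Lambda_2$. The Lyapunov--Schmidt reduction gives an equation $g(\delta)=0$, with $g$ odd, and at each zero $g'$ has the sign of $\Lambda_2-1$. By Lemma \ref{arc} and Theorem \ref{th2}, non-radial solutions occur for $\omega>\omega_0$, respectively for $n>m$. There the radial solution has $\Lambda_2<1$, that is, $g'(0)<0$, and $g$ has exactly one small positive zero $\delta_*$. Hence $g<0$ on $(0,\delta_*)$, and $g'(\delta_*)\ge0$. By Step 1, $\Lambda_2>1$.

\medskip
\noindent\textbf{Step 3.} Let $\omega=2\pi/m$, and let $\Lambda_k(\Omega)$ be the Dirichlet eigenvalues of the same weighted problem on $\Omega$. The domain consists of $2m$ half cells. By Step 2 and Neumann bracketing, $\Lambda_{2m+1}(\Omega)>1$.

The restrictions of $u_\theta$ to $2m-1$ of the half cells, extended by zero, span a subspace of $H^1_0(\Omega)$ on which the Rayleigh quotient equals $1$. Hence $\Lambda_{2m-1}(\Omega)\le1$. If equality held, a non-zero element of this subspace orthogonal to the first $2m-2$ eigenfunctions would be an eigenfunction vanishing on an open set. This is impossible, so $\Lambda_{2m-1}(\Omega)<1$. Since $u_\theta$ is an eigenfunction with eigenvalue $1$, we conclude that $\Lambda_{2m}(\Omega)=1$ is simple. This gives the kernel and the Morse index.

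\medskip
\noindent\textbf{Step 4.} Let $\Omega$ be the disc and let $\phi$ be in the kernel of the linearization of $\Pro$. Subtracting from $\phi$ its mean with respect to $|x|^{2\alpha}e^u$, we get a bounded Jacobi field $Z$ which is constant on $\partial\Omega$ and has zero mean. By Step 3, $Z=C_1\partial_\lambda U+C_2u_\theta$. Integrating against $\lambda|x|^{2\alpha}e^u$ gives $C_1\,d\rho/d\lambda=0$. By Theorem \ref{th2}, $d\rho/d\lambda\ne0$. Hence $C_1=0$ and $\phi=C_2u_\theta$. \qed

\end{document}
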